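# Parametric resonances in nonlinear Schrödinger systems without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the parametric resonance of the cubic nonlinear Schrödinger equation in a modulated harmonic trap survives in three dimensions, in anisotropic traps and under losses. If one Hill equation of the trap is unstable, a wave packet of any mass can avoid exponential growth of its width only if its initial profile satisfies an analyticity condition. With losses there is no exception. In isotropic three-dimensional traps the growth rate is exactly the Floquet exponent.

---

A swing gains energy when its length is varied with the right rhythm. The mathematical form of this observation is Hill's equation $\ddot x+\lambda(t)x=0$, with $\lambda$ periodic, whose solutions grow exponentially in certain regions of parameters [1]. For a nonlinear wave the effect of the same forcing is much less clear, because the nonlinearity shifts the frequencies and passes energy to infinitely many other modes.

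García-Ripoll, Pérez-García and Torres [2] found a solvable case. For the cubic nonlinear Schrödinger (NLS) equation in a circular two-dimensional trap, the width of a symmetric packet obeys a closed equation, and it diverges when Hill's equation is unstable. From approximations and simulations they conjectured that the resonance persists in non-symmetric and three-dimensional traps, and in the presence of losses. The moment equations do not close in those problems [3], so their proof does not extend.

In this letter we prove the conjecture for all non-analytic data and, when there are losses, for all data. Let $\mu>0$ be the largest Floquet exponent of the trap. Our main result is that the width of every non-analytic packet grows at a rate at least $\mu/8$, and at least $\mu$ for generic data of finite energy. No symmetry or smallness is assumed. For Mathieu modulations this covers every compactly supported packet. We then obtain the exact growth law for all these data in isotropic traps, and for an open set of data of every mass in a wide class of anisotropic traps.

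***The model.—*** In dimension $n=2$ or $3$ we consider

$$i\psi_t=-\tfrac12\Delta\psi+|\psi|^2\psi+\tfrac12\sum_{j=1}^n\lambda_j(t)x_j^2\,\psi-i\gamma\psi ,\tag{1}$$

where the $\lambda_j$ are real, $C^1$ and $T$-periodic, and $\gamma\ge0$ is the loss rate. This is the mean field model of a Bose–Einstein condensate in a modulated trap. The function $u=e^{\gamma t}\psi$ has constant mass $M=\|u\|_2^2>0$ and solves

$$iu_t=H(t)u+g(t)\mathcal N(u),\qquad \mathcal N(u)=|u|^2u,\quad g=e^{-2\gamma t},\tag{2}$$

with $H=-\frac12\Delta+\frac12\sum\lambda_jx_j^2$. We write $U(t,s)$ for the propagator of $H$. The datum $u_0$ belongs to the energy space $\Sigma$, with norm $\|u\|_\Sigma=\|u\|_2+\|xu\|_2+\|\nabla u\|_2$.

Earlier rigorous results for Eq. (2) are mostly upper bounds. Solutions are global [4] and $\|u\|_\Sigma$ grows at most exponentially [5]; the factor $g$ only adds a favorable term to Eq. (4) below. Exponential growth is known for repulsive potentials [4,6] and for linear equations with a hyperbolic normal form [7]. The scaling laws used for condensates [8] are approximations. We know of no earlier proof of exponential growth of the width for Eq. (1) in a modulated confining trap that is three-dimensional or anisotropic.

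Let $\mu=\mu_1\ge\dots\ge\mu_n\ge0$ be the Floquet exponents of the equations $\ddot x+\lambda_jx=0$. We assume $\mu>0$ unless otherwise stated. The center of mass $\bar x(t)$ solves these equations exactly, so its resonance is trivial. We therefore study the widths about $\bar x$ and their growth rate,

$$X_j^2=\frac1M\int(x_j-\bar x_j)^2|u|^2,\qquad X^2=\sum_jX_j^2,\qquad \Gamma=\limsup_{t\to\infty}\frac{\log X(t)}{t}.\tag{3}$$

A translation and boost along a classical trajectory maps solutions to solutions [9], so we may take $\bar x\equiv0$.

Put $P=\frac g2\|u\|_4^4$ and $I_4=\frac12\|\nabla u\|_2^2+P$. The energy identity reads

$$\dot I_4=-\tfrac12\sum_j\lambda_j\frac{d}{dt}\|x_ju\|_2^2-2\gamma P .\tag{4}$$

Integration by parts gives $\|\nabla u\|_2^2\le C(1+X^2+\int_0^tX^2)$. Together with the uncertainty principle, this shows that $\Gamma\ge0$ and that $\Gamma$ is also the growth rate of $\|u\|_\Sigma$. Thus, for each $\kappa>\Gamma$,

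$$\|u(t)\|_\Sigma\le Ce^{\kappa t},\qquad t\ge0 .\tag{5}$$

We shall show that Eq. (5) with small $\kappa$ is a severe restriction on $u_0$. Constants $C$ may depend on the trap, the solution and fixed exponents.

***Galilean operator.—*** The first Hill equation has real solutions $f_\pm$ with $e^{\mp\mu t}f_\pm$ periodic. Let $f=f_-$ be the decaying one, and define

$$J(t)=-if(t)\partial_1-\dot f(t)x_1 .\tag{6}$$

Operators of this kind are a standard tool for quadratic potentials [4,6]. The operator $J$ is self-adjoint, has no eigenvalues, and satisfies $J(t)U(t,s)=U(t,s)J(s)$. Centering the packet changes it only by a constant. Its group $\tau_\theta=e^{i\theta J}$ acts by

$$(\tau_\theta\phi)(x)=e^{-i\theta\dot f(x_1+\theta f/2)}\,\phi(x+\theta fe_1),\tag{7}$$

and so commutes with $\mathcal N$. For a Schwartz function $m$, the operator $m(J)=\int\hat m(\theta)\tau_\theta\,d\theta$ is bounded on $L^p$, with or without a weight $\langle x_1\rangle^{a}$, $|a|\le1$. Its norm is at most $C\int\langle\theta\rangle|\hat m|$ for all $t\ge0$.

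Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $R\ge1$ let

$$\Pi_R=1-\chi(J/R),\qquad w_R=\Pi_Ru .$$

We call $w_R$ the tail of the solution. The coefficients of $J$ are $O(e^{-\mu t})$, so Eq. (5) gives

$$\|w_R(t)\|_2\le R^{-1}\|Ju\|_2\le CR^{-1}e^{-(\mu-\kappa)t}.\tag{8}$$

If $f\neq0$, then $J$ is conjugate to $-if\partial_1$ by a quadratic phase. If $f=0$, it is a multiplication operator. In both cases $\mathcal N$ at most triples the spectral interval of $J$. The function $u-w_{R/6}$ has spectrum in $[-R/3,R/3]$, hence $\Pi_R\mathcal N(u-w_{R/6})=0$. Duhamel's formula becomes

$$w_R(t)=U(t,S)w_R(S)+i\int_t^SU(t,s)\Pi_R\,gF_R\,ds,\qquad F_R=\mathcal N(u)-\mathcal N(u-w_{R/6}).\tag{9}$$

***Smoothing estimate.—*** We need to know that the nonlinearity acts weakly on the tail. Fix $0<\delta<1/4$ and introduce the norms

$$\|\phi\|_\pm=\|\langle x_1\rangle^{\pm\delta}\phi\|_4,\qquad\|\phi\|_*=\|\langle x_1\rangle^{\delta}\phi\|_{4/3}.$$

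The norms $\|\cdot\|_-$ and $\|\cdot\|_*$ are dual. Hölder's inequality and $\int\langle x_1\rangle|\phi|^4\le\|\langle x_1\rangle\phi\|_2\|\phi\|_6^3$ give

$$\|\phi_1\phi_2\phi_3\|_*\le\|\phi_1\|_+\|\phi_2\|_+\|\phi_3\|_-,\qquad\|\phi\|_+\le C\|\phi\|_\Sigma .\tag{10}$$

In particular, $\|F_R(t)\|_*\le Ce^{2\kappa t}\|w_{R/6}(t)\|_-$.

Let $b_j(t,s)$ solve the $j$-th Hill equation in $t$, with value $0$ and slope $1$ at $t=s$. Then $b_j(t,s)=-b_j(s,t)$. By Mehler's formula [4], the kernel of $U=U(t,s)$ has modulus $\prod_j|2\pi b_j|^{-1/2}$. Hence $U\Pi_R$ maps $L^1$ to $L^\infty$ with norm at most $C\prod_j|b_j|^{-1/2}$.

The operator $U^{-1}x_1U$ solves the first Hill equation in $t$, and it follows that

$$b_1\,UJ(s)=f(s)\,x_1U-f(t)\,Ux_1 .\tag{11}$$

Write $\Pi_R(s)=J(s)h(J(s))$, where $|h|\le1/R$ and $|h'|\le C/R^2$. Multiply Eq. (11) on the right by $h(J(s))$ and use $[x_1,h(J(s))]=if(s)h'(J(s))$. For $t,s\ge0$ we find

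$$\big\|\langle x_1\rangle^{-1}U\Pi_R\langle x_1\rangle^{-1}\big\|_{2\to2}\le\frac{C}{Re^{\mu\min(t,s)}\,|b_1|}.$$

We now apply Stein's interpolation theorem [10] twice. Interpolating with $\|U\Pi_R\|_{2\to2}\le1$ lowers the power of the weights to $2\delta$. Interpolating the outcome halfway with the $L^1\to L^\infty$ bound gives

$$\|U(t,s)\Pi_R\phi\|_-\le C\big(Re^{\mu\min(t,s)}\big)^{-\delta}G_\delta(t,s)\|\phi\|_*,\qquad G_\delta=|b_1|^{-\delta}\prod_j|b_j|^{-1/4}.\tag{12}$$

The same bound holds for $\Pi_R^2$. It also holds for $\delta=0$, that is, without weights.

The singularities of $G_\delta$ are integrable. Indeed, $b_j$ solves Hill's equation in $s$, and Gronwall's inequality gives $|b_j|+|\partial_sb_j|\ge e^{-C|t-s|}$. A solution normalized by $|b|+|\dot b|=1$ at one point of a unit interval satisfies $|b|<\epsilon$ only on a subset of measure $O(\epsilon)$. So $|b|^{-a}$ has a uniformly bounded integral there when $a<1$. Since $\delta+n/4<1$, Hölder's inequality yields a constant $L$ such that

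$$\int_{s_0}^{s_0+1}(G_\delta+G_0)(t,s)\,ds\le Ce^{L|t-s_0|}.\tag{13}$$

Let $K_m=[m,m+1]$ and $\rho_m=(Re^{\mu m})^{-\delta/2}$. Denote by $\|\cdot\|_{m,-}$ and $\|\cdot\|_{m,*}$ the corresponding $L^2(K_m)$ norms in time. Schur's test, applied with Eqs. (12) and (13), gives the first of the bounds

$$\Big\|\int_t^{m+1}U(t,s)\Pi_RF\,ds\Big\|_{m,-}\le C\rho_m^2\|F\|_{m,*},\tag{14a}$$

$$\|U(\cdot,s)\Pi_R\phi\|_{m,-}\le C\rho_m\|\phi\|_2,\tag{14b}$$

$$\Big\|\int_{K_m}U(t,s)\Pi_RF\,ds\Big\|_2\le C\rho_m\|F\|_{m,*}.\tag{14c}$$

The other two are dual to each other. They follow from the usual $TT^*$ argument, whose kernel is $U(t,s)\Pi_R^2$.

***Decay of the tail.—*** Assume Eq. (5) with $\kappa<\mu$, and fix integers $0\le m_0<S$. Put

$$d=R^{-1}e^{-(\mu-\kappa)S},\qquad q=\sum_{m_0\le m<S}\rho_m^2e^{2\kappa m},\qquad Y(R)=\max_{m_0\le m<S}\frac{\|w_R\|_{m,-}}{\rho_m}.$$

Equation (10) gives $\|F_R\|_{m,*}\le Ce^{2\kappa m}\rho_mY(R/6)$. Inserting Eqs. (8) and (14c) in Eq. (9), we get

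$$\|w_R(t)\|_2\le C\,[d+qY(R/6)],\qquad m_0\le t\le S .$$

Next we estimate Eq. (9) in the norm $\|\cdot\|_{m,-}$. For the part of the integral inside $K_m$ we use Eq. (14a). In all other terms we write $\Pi_R=\Pi_R\Pi_{R/6}$. We apply Eq. (14b) to the first factor, and Eq. (8) or (14c) to the second. This gives

$$Y(R)\le C\,[d+qY(R/6)] .$$

There is also a crude bound. On $K_m$ we have $\|w_R\|_-\le\|w_R\|_2^{1/4}\|w_R\|_6^{3/4}\le Ce^{\kappa m}\rho_m^2$, so $Y(R)\le Cq^{1/2}$.

Dividing $R$ by $6$ changes $d$ and $q$ by constant factors only. After $k$ iterations we obtain

$$\|w_R(t)\|_2\le C_k(d+q^k),\qquad m_0\le t\le S,\tag{15}$$

provided $q\le1$ and $R\ge6^k$. The constant $C_k$ is independent of $R$, $m_0$ and $S$. We draw two consequences.

(i) Suppose $\mu/8<\kappa<\mu$. Take $m_0=0$ and $S=\lfloor\eta\log R\rfloor$, with $0<\eta<1/(8\kappa-\mu)$. If $\delta$ is close enough to $1/4$, then $q$ is bounded by a negative power of $R$. For large $k$, Eq. (15) gives $\|w_R(0)\|_2\le CR^{-1-\eta(\mu-\kappa)}$. Therefore $|J(0)|^\nu u_0\in L^2$ for all $1<\nu<7\kappa/(8\kappa-\mu)$.

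(ii) Suppose $\kappa<\mu/8$. Choose $\delta$ with $2\kappa<\delta\mu$ and let $S\to\infty$. Then $d\to0$ and $q\le CR^{-\delta}e^{-(\delta\mu-2\kappa)m_0}$. So for every $\beta$, and all $R$ large enough depending on $\beta$,

$$\|w_R(t)\|_2\le Ce^{-\beta t}.\tag{16}$$

***Analyticity and resonances.—*** We remain in case (ii) and show that the tail is an analytic function of the rest of the solution. Recovering high modes from low ones is the method of Hale and Raugel [11], which Laurent and Loyola have adapted to conservative equations [12]. Deducing analyticity from a symmetry group and the implicit function theorem is an idea we take from Angenent [13].

Split the solution as

$$u=v+r+w,\qquad v=u-w_{R/6},\quad r=w_{R/6}-w_R,\quad w=w_R .$$

Letting $S\to\infty$ in Eq. (9), we obtain

$$w=\Phi(v,r+w),\qquad\Phi(v,z)(t)=i\int_t^\infty U(t,s)\Pi_R\,g\,[\mathcal N(v+z)-\mathcal N(v)]\,ds .\tag{17}$$

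Fix $\alpha>L+5\kappa$. For $0<\epsilon<1$, let $\mathcal V$ and $\mathcal Z$ be the real Banach spaces with norms

$$\|v\|_{\mathcal V}=\sup_{t\ge0}e^{-\kappa t}\|v\|_+,\qquad\|z\|_{\mathcal Z}=\sup_{t\ge0}e^{\alpha t}\big(\|z\|_-+\epsilon e^{-2\kappa t}\|z\|_4\big).$$

We check three facts.

First, $\Phi$ is a bounded polynomial map from $\mathcal V\times\mathcal Z$ to $\mathcal Z$. By Eq. (10), a term of the integrand that is linear in $z$ has $*$-norm $O(e^{(2\kappa-\alpha)s})$. Equations (12) and (13) bound its contribution by

- $CR^{-\delta}e^{(2\kappa-\delta\mu-\alpha)t}\le CR^{-\delta}e^{-\alpha t}$ in the norm $\|\cdot\|_-$, and
- $Ce^{(2\kappa-\alpha)t}$ in $L^4$, using the case $\delta=0$.

The terms quadratic and cubic in $z$ have $L^{4/3}$ norms $O(e^{(5\kappa-2\alpha)s})$ and $O(e^{(6\kappa-3\alpha)s})$. Both are $O(e^{-\alpha s})$, so they contribute $O(e^{-\alpha t})$ in $L^4$, and hence also in $\|\cdot\|_-$.

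Second, the derivative of $\Phi$ in $z$ at $(v,r+w)$ is

$$z\mapsto i\int_t^\infty U(t,s)\Pi_R\,g\,(2|u|^2z+u^2\bar z)\,ds .$$

The two bounds just listed show that its norm on $\mathcal Z$ is at most $C(R^{-\delta}+\epsilon)$, with $C$ independent of $R$ and $\epsilon$. We choose $\epsilon$ small and $R$ large so that this norm is below $1/2$. We also take $R$ so large that Eq. (16) holds for $R$ and $R/6$, with $\beta>8(\alpha+\kappa)$. Interpolation between $L^2$ and $L^6$ then shows that $r,w\in\mathcal Z$.

Third, we follow each piece along the group $\tau_\theta$. Both $v$ and $r$ have spectrum in $[-2R,2R]$. On them $\tau_\theta$ acts as $m_\theta(J)$, where $m_\theta(\xi)=e^{i\theta\xi}\chi(\xi/2R)$ is an entire function of $\theta$ with values in the Schwartz space. Hence $\tau_\theta v\in\mathcal V$ and $\tau_\theta r\in\mathcal Z$ are analytic in $\theta$. For the tail we have $\|\tau_\theta w-w\|_2\le C\min(|\theta|,e^{-\beta t})$. Interpolation with $L^6$ gives

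$$\|\tau_\theta w-w\|_4\le C|\theta|^{1/8}e^{(\kappa-\beta/8)t},$$

so $\tau_\theta w\to w$ in $\mathcal Z$ as $\theta\to0$.

Now $\tau_\theta$ commutes with $U$, $\Pi_R$ and $\mathcal N$. Therefore $\omega=\tau_\theta w$ solves $\omega=\Phi(\tau_\theta v,\tau_\theta r+\omega)$. By the analytic implicit function theorem, this equation has a unique solution near $w$ for small $\theta$, and that solution is analytic in $\theta$. By continuity it equals $\tau_\theta w$.

Finally, Eq. (14c) with $\delta=0$ shows that $\Phi(v,z)(0)$ is a bounded polynomial map into $L^2$. Thus $\tau_\theta w(0)$ is analytic in $L^2$, and so is $e^{i\theta J(0)}u_0$. This means that $\|J(0)^ku_0\|_2\le C^{k+1}k!$, that is, $e^{\sigma|J(0)|}u_0\in L^2$ for some $\sigma>0$. Together with consequence (i), this proves our main result.

**Result 1.** *Let $n=2$ or $3$, $\gamma\ge0$, $\mu>0$ and $u_0\in\Sigma$.*

*(a) If $e^{\sigma|J(0)|}u_0\notin L^2$ for every $\sigma>0$, then $\Gamma\ge\mu/8$.*

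*(b) If $|J(0)|^\nu u_0\notin L^2$ for some $\nu>1$, then $\Gamma\ge\nu\mu/(8\nu-7)$.*

When $f(0)\ne0$, the Paley–Wiener theorem shows that (a) applies to every datum that is not real analytic in $x_1$, as a function with values in $L^2(\mathbb R^{n-1})$. In particular, *every nonzero compactly supported datum resonates*.

The condition $f(0)\ne0$ is automatic if $\lambda_1$ is even, as in the case $\lambda_1=1+\varepsilon\cos\omega t$ of Ref. [2]. Otherwise $f$ would be odd, which is impossible because it decays as $t\to+\infty$ and is unbounded as $t\to-\infty$. If $f(0)=0$, the condition in (a) means instead that $u_0$ lacks exponential decay in $x_1$.

In every case, the data left out of (a) lie in the union of the closed, nowhere dense sets $\{\|e^{|J(0)|/k}u_0\|_2\le k\}$. They form a meager set, both in $\Sigma$ and in the Schwartz space. In the same way, letting $\nu\to1$ in (b) gives $\Gamma\ge\mu$ outside a meager subset of $\Sigma$.

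***Moments in isotropic traps.—*** Let $n=3$ and $\lambda_j=\lambda$ for all $j$. Once some exponential growth is known, the moments of Ref. [2] determine its rate. With $I_2=MX^2$ and $I_3=\dot I_2$, the virial identity [4] and Eq. (4) give

$$\dot I_2=I_3,\qquad\dot I_3=-2\lambda I_2+4I_4+2P,\qquad\dot I_4=-\tfrac12\lambda I_3-2\gamma P .\tag{18}$$

This is the closed system of Ref. [2], forced by $P$. Its homogeneous solutions have $I_2=f_+^2$, $f_+f_-$ and $f_-^2$, with Floquet exponents $2\mu$, $0$ and $-2\mu$.

The forcing is controlled by the interaction Morawetz functional [14],

$$\mathcal M=\iint\frac{x-y}{|x-y|}\cdot\operatorname{Im}(\bar u\nabla u)(x)\,|u(y)|^2\,dx\,dy .$$

It satisfies $|\mathcal M|\le M^{3/2}\|\nabla u\|_2$. For the defocusing equation without a trap, $\dot{\mathcal M}\ge c\|u\|_4^4$ with $c>0$ [14]. The trap contributes the force density $-\lambda x|u|^2$, which changes $\dot{\mathcal M}$ by at most $|\lambda|M^{3/2}\|xu\|_2$. So Eq. (5) implies

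$$\int_{K_m}P\,dt\le Ce^{\kappa m}.$$

Suppose $\Gamma>0$, and pick $\kappa\in(\Gamma,2\Gamma)$ with $\kappa\ne2\mu$. We apply variation of constants to Eq. (18). If $\kappa>2\mu$, we get $I_2=O(e^{\kappa t})$, which contradicts $\kappa<2\Gamma$. Hence $\kappa<2\mu$, and

$$I_2=Bf_+^2+O(e^{\kappa t})$$

for some constant $B$. The value $B=0$ gives the same contradiction, so $B>0$. Moreover, all three moments are $O(e^{2\mu t})$. Thus Eq. (5) holds with $\kappa=\mu$, and we may repeat the argument with this value.

If instead $\mu=0$, the homogeneous solutions grow at most polynomially, and the first contradiction shows that $\Gamma=0$.

**Result 2.** *In an isotropic three-dimensional trap with $\mu>0$, every datum covered by Result 1(a), and more generally every datum with $\Gamma>0$, satisfies*

$$MX(t)^2=Bf_+(t)^2+O(e^{\mu t}),\qquad B>0 .$$

*If $\mu=0$, then $\Gamma=0$ for all data.*

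For non-analytic data, the three-dimensional resonance diagram is therefore exactly that of Hill's equation.

***Individual widths in anisotropic traps.—*** Result 1 does not say how much of the packet takes part in the resonance. We now find data, Gaussians among them, for which all of it does. Let $\gamma=0$, and let $\xi_j,\zeta_j$ be the solutions of the $j$-th Hill equation with initial data $(1,0)$ and $(0,1)$. Pinney's function $\ell_j=(\xi_j^2+\zeta_j^2)^{1/2}$ solves $\ddot\ell_j+\lambda_j\ell_j=\ell_j^{-3}$ [15]. The usual scaling transformation [4,8],

$$u=\prod_j\ell_j^{-1/2}e^{i\dot\ell_jx_j^2/2\ell_j}\;\varphi(t,y),\qquad y_j=x_j/\ell_j,$$

turns Eq. (2) into

$$i\varphi_t=\sum_j\ell_j^{-2}H_j\varphi+\frac{|\varphi|^2\varphi}{\ell_1\cdots\ell_n},\qquad H_j=\tfrac12\big(-\partial_{y_j}^2+y_j^2\big).\tag{19}$$

The linear part of Eq. (19) preserves the norm $\|\varphi\|_{\mathcal H}=\|(H_1\cdots H_n)^{1/2}\varphi\|_2$. This norm is equivalent to the sum of the norms $\|A_1\cdots A_n\varphi\|_2$ with $A_j\in\{1,y_j,\partial_{y_j}\}$. By Leibniz's rule and the one-dimensional Sobolev inequality in each variable, $\mathcal H$ is an algebra. Hence

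$$\|\varphi(t)\|_{\mathcal H}\le\|\varphi(t_0)\|_{\mathcal H}+C\int_{t_0}^t\frac{\|\varphi\|_{\mathcal H}^3}{\ell_1\cdots\ell_n}\,ds .$$

It follows that $\varphi$ stays bounded in $\mathcal H$ whenever

$$\|\varphi(t_0)\|_{\mathcal H}^2\int_{t_0}^\infty\frac{dt}{\ell_1\cdots\ell_n}<\frac1{2C}.\tag{20}$$

In that case each width of $\varphi$ is bounded above, and also below by the uncertainty principle. The marginal densities of $\varphi$ are bounded too.

It remains to see when the integral converges. The Wronskian gives $\ell_j\ge c(1+t)^{-1}e^{-\mu_jt}$ in every direction. In an unstable direction, $\ell_j$ is comparable to the sum of the moduli of the two Floquet solutions. These have simple zeros and no common zero, so

$$\int_{K_m}\ell_j^{-1}\,dt\le C(1+m)e^{-\mu_jm}.$$

The integral in Eq. (20) therefore converges if $\mu_1>\sum_{j>1}\mu_j$. It also converges if no two growing Floquet solutions vanish at the same time, since then at most one of their periodic factors is small at any instant.

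In either case Eq. (20) holds at $t_0=0$ for small data. It also holds for an arbitrary profile $\varphi(t_0)$ if $t_0$ is a large multiple of $T$. By periodicity, $u(t_0)$ can then be used as a datum at $t=0$. The scaling transformation is an isomorphism of $\mathcal H$ at each time, and $\ell_j(t+t_0)$ is comparable to $\ell_j(t)$.

**Result 3.** *Let $\gamma=0$ and $\mu>0$. Assume that $\mu_1>\sum_{j>1}\mu_j$, or that the growing Floquet solutions of different directions have no common zero. Then there is an open set in $\mathcal H$, containing all small nonzero data and data of every mass, on which*

$$C^{-1}\ell_j(t)\le X_j(t)\le C\ell_j(t)\qquad(t\ge0,\ j=1,\dots,n).$$

*Moreover, for every $a>0$, the mass in the slab $|x_j-\bar x_j|<a\ell_j(t)$ is at most $Ca$.*

Each width then grows at its own Floquet rate $\mu_j$, and $\Gamma=\mu$. This agrees with the product structure of the resonances observed numerically in Ref. [2]. The hypothesis always holds when only one direction is unstable. It fails for the purely radial resonance of an axially symmetric trap, to which Result 1 still applies.

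***Effect of losses.—*** When $\gamma>0$, analytic data resonate too. We use the local Strichartz estimates [4] with $p=8/n$. On each $K_m$, the linear flow maps $L^2$ to $L^p_tL^4_x$, and the Duhamel integral maps $L^{p'}_tL^{4/3}_x$ to $L^p_tL^4_x\cap L^\infty_tL^2_x$. By periodicity the constants are uniform in $m$.

Let $Z(t)$ be the norm of $u$ in $L^p([m,t];L^4)$, for $t\in K_m$. If $n=2$, then

$$Z\le C+Ce^{-2\gamma m}Z^3 .$$

If $n=3$, suppose that $\Gamma<2\gamma$ and take $\kappa\in(\Gamma,2\gamma)$. The norm of $\mathcal N(u)$ in $L^{8/5}_tL^{4/3}_x$ is at most $Z^{5/3}\sup\|u\|_4^{4/3}$. Since $\|u\|_4\le C\|\nabla u\|_2^{3/4}$, we get

$$Z\le C+Ce^{(\kappa-2\gamma)m}Z^{5/3}.$$

In both cases a continuity argument bounds $Z$ uniformly for large $m$, and the Duhamel terms are summable in $m$. Thus $U(0,t)u(t)$ converges in $L^2$ to some $u_+$ of mass $M$. Because $J(0)$ has no kernel,

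$$\liminf_{t\to\infty}\|J(t)u(t)\|_2=\liminf_{t\to\infty}\|J(0)U(0,t)u(t)\|_2>0 .$$

The coefficients of $J(t)$ are $O(e^{-\mu t})$, so $\|u(t)\|_\Sigma\ge ce^{\mu t}$ and $\Gamma\ge\mu$.

**Result 4.** *Let $\gamma>0$ and $\mu>0$. Every nonzero datum in $\Sigma$ has $\Gamma\ge\mu$ if $n=2$, and $\Gamma\ge\min(\mu,2\gamma)$ if $n=3$. In an isotropic three-dimensional trap, every nonzero datum obeys the growth law of Result 2.*

In conclusion, the resonance found in Ref. [2] does not depend on the closure of the moment equations. In any two- or three-dimensional trap with an unstable Hill equation, it affects every non-analytic packet, and with losses every packet. Two questions are left open. Without losses, we have not decided whether some analytic data escape the resonance. In general anisotropic traps, our bounds concern the upper growth rate $\Gamma$, and we do not know whether $\mu/8$ can be replaced by $\mu$ for smooth data.

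---

[1] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966).

[2] J. J. García-Ripoll, V. M. Pérez-García and P. Torres, Phys. Rev. Lett. **83**, 1715 (1999); arXiv:patt-sol/9903004.

[3] V. M. Pérez-García, P. J. Torres and G. D. Montesinos, SIAM J. Appl. Math. **67**, 990 (2007).

[4] R. Carles, Commun. Math. Sci. **9**, 937 (2011); arXiv:0910.4893.

[5] R. Carles and J. Drumond Silva, Commun. Math. Sci. **13**, 443 (2015); arXiv:1305.4089.

[6] R. Carles, SIAM J. Math. Anal. **35**, 823 (2003); Discrete Contin. Dyn. Syst. **13**, 385 (2005).

[7] Z. Liang, Z. Zhao and Q. Zhou, J. Math. Pures Appl. **146**, 158 (2021); Z. Liang, J. Luo and Z. Zhao, arXiv:2312.16492.

[8] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).

[9] J. J. García-Ripoll, V. M. Pérez-García and V. Vekslerchik, Phys. Rev. E **64**, 056602 (2001).

[10] E. M. Stein, Trans. Amer. Math. Soc. **83**, 482 (1956).

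[11] J. K. Hale and G. Raugel, J. Math. Pures Appl. **82**, 1075 (2003).

[12] C. Laurent and C. Loyola, arXiv:2407.02866; C. Loyola, arXiv:2510.14632.

[13] S. B. Angenent, Proc. Roy. Soc. Edinburgh A **115**, 91 (1990).

[14] J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Commun. Pure Appl. Math. **57**, 987 (2004).

[15] E. Pinney, Proc. Amer. Math. Soc. **1**, 681 (1950).
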